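# Learning Homotopy under a Lower Ricci Curvature Bound: the Threshold is the Reach Divided by the Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

Niyogi, Smale, and Weinberger showed that a union of balls centred at a good sample of a manifold has the homotopy type of the manifold. Attali et al. found tight sampling conditions for sets of positive reach in Riemannian manifolds whose *sectional* curvature is bounded below, and asked which other spaces with a lower curvature bound allow such a theorem. We show that a bound on the *Ricci* curvature suffices, and we determine its cost.

- The ambient space may be any $\mathrm{RCD}(-(N-1)\kappa^2,N)$ space. This class contains manifolds with Ricci curvature bounded below, their possibly collapsed limits, and finite-dimensional Alexandrov spaces.
- For a set of reach $R$, a union of balls deformation-retracts onto the set whenever the sampling parameters satisfy $\varepsilon+\delta\le c\min\{R,1/\kappa\}/N$, where $c$ is an absolute constant.
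- This bound is tight up to the value of $c$, already for smooth manifolds. Under a bound on the $k$-th intermediate Ricci curvature, the tight order is $\min\{R,1/\kappa\}/k$ in every dimension.

In place of Toponogov's theorem we use a Pythagorean inequality for the normal flow, which holds at every point and has an explicit error.

## 1 Introduction

Which properties of the ambient space make it possible to learn the topology of a set from a sample?

The standard estimator is the union of the balls of radius $r$ centred at the sample. Niyogi, Smale, and Weinberger [20] proved it correct for submanifolds of Euclidean space. Attali et al. [1] treated all sets of positive reach, in Euclidean space and in Riemannian manifolds, and found exact conditions on the density $\varepsilon$ and the noise $\delta$. Their Riemannian argument rests on Toponogov's theorem, and their admissible region shrinks to a point as the lower bound on sectional curvature tends to $-\infty$. They asked for the conditions under which their results extend to a larger class of metric spaces with curvature bounded below.

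Ricci curvature is the natural candidate, since it controls volume growth and hence the number of random points needed to cover a set. However, it allows arbitrarily negative sectional curvature, and in general it gives poor control of critical points of distance functions. For instance, there are manifolds of positive Ricci curvature and infinite topological type [18].

In this article we show that a Ricci bound is nevertheless enough. We assume no smoothness, no lower bound on volume or injectivity radius, and no upper bound on curvature. The cost is a factor of the dimension in the sampling condition, and we prove that this factor cannot be avoided.

## 2 State-of-the-art

### 2.1 Sets of positive reach and homotopy learning

The reach was introduced by Federer [12]. It was studied in Riemannian manifolds by Bangert [2], and in spaces with two-sided curvature bounds by Kapovitch and Lytchak [16]. Euclidean reconstruction theorems beyond positive reach go back to [5]. To our knowledge, the most general ambient spaces for which a single union of balls is known to recover the homotopy type are those of [1]. From that paper we take the two parameters $\varepsilon,\delta$, the retraction along normal geodesics, and the idea of spoiling different radii with different components of a counterexample.

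### 2.2 Distance functions under a Ricci bound

Cheeger and Colding [7] proved an almost Pythagorean theorem, together with the segment inequality. Dai and Wei [10] obtained a Toponogov-type estimate under an additional bound on the conjugate radius.

Colding and Naber [8] observed that, on a smooth manifold, the Riccati equation bounds the Hessian of a distance function in $L^2$ along a geodesic. They also developed a method for showing that most points near a geodesic stay near it, which Deng [11] extended to RCD spaces. Appendix A builds on both ideas, and on averaged two-point estimates in the style of Crippa and De Lellis [9].

Honda and Zhang [15] recently proved Hölder continuity of angles in RCD spaces of positive injectivity radius. The comparison of secant slopes at dyadic scales, which we use in Section 4.3, is familiar from the study of geodesics of Hölder metrics [17]. It is used under a Ricci bound in [23].

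## 3 Contribution

### 3.1 Subsets of RCD spaces

Our main result, Theorem 5, states that the union of balls of radius $r$ deformation-retracts onto the set provided that
$$10^5N(\varepsilon+\delta)\le\min\{r,\;R-r,\;1/\kappa\}.$$
Corollary 6 gives a version for random samples.

The main step is Theorem 4, the Pythagorean inequality. To prove it we show that the normal flow for time $\tau$, at distance at least $\lambda$ from the set and from its cut locus, stretches lengths by at most $\exp\sqrt{5N|\tau|/\lambda}$. The dimension enters this estimate exactly as it does on a smooth manifold.

### 3.2 Subsets of Riemannian manifolds

Intermediate Ricci curvatures interpolate between sectional curvature ($k=1$) and Ricci curvature ($k=n-1$). Proposition 7 shows that the factor $N$ can be replaced by a multiple of $k$. Theorem 8 shows that these bounds have the right order in $N$, $k$, $R$ and $\kappa$ simultaneously.

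Our bounds are tight up to an absolute factor. They are not exact, and under a sectional bound the constants of [1] are better. Our theorems concern the union of balls itself. Under a Ricci bound alone, balls need not be contractible, so passing to a Čech complex requires a further hypothesis.

## 4 Results for subsets of RCD spaces

### 4.1 Setting

Throughout, $N\in(1,\infty)$, $\kappa\ge0$, and $1/0=\infty$. An $\mathrm{RCD}(K,N)$ space $(X,d,\mathfrak m)$ is a metric measure space of full support that satisfies the curvature-dimension condition $\mathrm{CD}(K,N)$ and whose Sobolev space $W^{1,2}$ is a Hilbert space. Examples are complete $n$-manifolds with $\mathrm{Ric}\ge K$ and $n\le N$, their measured limits, and finite-dimensional Alexandrov spaces [21].

Such a space is proper and geodesic. It is also non-branching [11]: two minimizing geodesics of equal length that agree on an initial interval coincide.

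Balls $B(x,r)$ are closed, and $A^{\boxplus r}=\bigcup_{a\in A}B(a,r)$. For a non-empty closed set $\mathcal S$ and $R,\lambda>0$ we write
$$u=d(\cdot,\mathcal S),\qquad U=\{0<u<R\},\qquad U_\lambda=\{\lambda\le u\le R-\lambda\}.$$

**Definition 1.** A *normal geodesic* is a 1-Lipschitz curve $\gamma:[0,R]\to X$ with $u(\gamma(t))=t$ for all $t$. It is necessarily minimizing. The set $\mathcal S$ has *reach at least $R$* if every point of $U$ lies on a normal geodesic.

In a Riemannian manifold this agrees with the cut locus reach of [1]. Indeed, if every point of $U$ has only one shortest path to $\mathcal S$, then $u$ is $C^1$ on $U$, and integral curves of $\nabla u$ give normal geodesics. The converse follows from non-branching.

By non-branching, applied in both directions, the normal geodesic $\gamma_x$ through $x\in U$ is unique. By the Arzelà–Ascoli theorem it depends continuously on $x$. We define the *normal flow* by
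$$\Phi_\tau x=\gamma_x(u(x)+\tau).$$

> **Universal Assumption 2.** The space $X$ is $\mathrm{RCD}(-(N-1)\kappa^2,N)$. The set $\mathcal S\subseteq X$ is closed and has reach at least $R$. The sample $P\subseteq X$ is closed and satisfies $\mathcal S\subseteq P^{\boxplus\varepsilon}$ and $P\subseteq\mathcal S^{\boxplus\delta}$.

We write $h=\varepsilon+\delta$ and $d_P=d(\cdot,P)$, so that $u-\delta\le d_P\le u+\varepsilon$.

### 4.2 The geometric argument

**Lemma 3.** *Let $\varepsilon<r<R-\delta$. Suppose that for every $x$ with $r-\varepsilon\le u(x)\le r+\delta$ there are arbitrarily small $t>0$ with $d_P(\Phi_{-t}x)<d_P(x)$. Then $P^{\boxplus r}$ deformation-retracts onto $\mathcal S$ along the normal geodesics.*

*Proof.* We have $\mathcal S\subseteq P^{\boxplus r}\subseteq\{u\le r+\delta\}$. Let $x\in P^{\boxplus r}\setminus\mathcal S$ and $t\le u(x)$.

If $t\le r-\varepsilon$, then $d_P(\gamma_x(t))\le r$. Otherwise, by hypothesis, the minimum of $d_P\circ\gamma_x$ on $[t,u(x)]$ can only be attained at $t$. So again $d_P(\gamma_x(t))\le d_P(x)\le r$.

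Hence the homotopy $(s,x)\mapsto\Phi_{-su(x)}x$, extended by the identity on $\mathcal S$, stays in $P^{\boxplus r}$. It is continuous at $\mathcal S$ because it moves $x$ by at most $u(x)$. ∎

Let $x$ be such a point, $p\in P$ a nearest sample point, and $\sigma$ a unit-speed shortest path from $x$ to $p$. For $0\le\ell\le d_P(x)$ we have $u(\sigma(\ell))\le\delta+d_P(x)-\ell$, and therefore
$$u(x)-u(\sigma(\ell))\ge\ell-h.\tag{1}$$
So $\sigma$ descends steeply at scales well above $h$. To apply Lemma 3 we must show that it still descends at infinitesimal scales. The next theorem, proved in Appendix A, makes this possible.

**Theorem 4 (Pythagorean inequality).** *Let $0<\lambda\le1/\kappa$ and $x\in U_{2\lambda}$. If $d(x,y)\le\lambda/4$ and $|\tau|\le\lambda/4$, then*
$$d(y,\Phi_\tau x)^2\le e^{2\sqrt{5N|\tau|/\lambda}}\Big(d(x,y)^2+2\tau\big(u(x)-u(y)\big)+\tau^2\Big).\tag{2}$$

In a product $Y\times\mathbb R$, with $u$ the height, the bracket equals the left-hand side.

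### 4.3 Bounds on the sampling parameters

**Theorem 5.** *Let $0<r<R$, and suppose that*
$$10^5N(\varepsilon+\delta)\le\Lambda:=\min\{r,\;R-r,\;1/\kappa\}.$$
*Then $P^{\boxplus r}$ deformation-retracts onto $\mathcal S$ along the normal geodesics. In particular, $r=R/2$ works whenever $\varepsilon+\delta\le10^{-5}\min\{R/2,1/\kappa\}/N$.*

*Proof.* Put $\lambda=\Lambda/4$ and $\ell_j=2^{-j}\cdot4\cdot10^{-5}\Lambda/N$, so that $h\le\ell_0/4$. Let $x,p,\sigma$ be as above. The length of $\sigma$ is at least $r-h>\ell_0$, and $\sigma([0,\ell_0])\subseteq U_{2\lambda}$. Define the secant slopes
$$m_j=\frac{u(x)-u(\sigma(\ell_j))}{\ell_j}.$$
By (1), $m_0\ge3/4$.

Fix $j\ge1$, and put $\ell=\ell_j$, $z=\sigma(\ell)$, $y=\sigma(2\ell)$, and
$$\theta=(5N\ell/\lambda)^{1/3}<2^{-j/3}/10.$$
We move the midpoint $z$ by $\tau=-\theta\ell$. For this $\tau$ we have $\sqrt{5N|\tau|/\lambda}=\theta^2$. By the triangle inequality,
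$$d(x,\Phi_\tau z)^2+d(y,\Phi_\tau z)^2\ge2\ell^2.$$
We bound both terms by (2), using $2u(z)-u(x)-u(y)=2\ell(m_{j-1}-m_j)$. This gives
$$e^{-2\theta^2}\le1-2\theta(m_{j-1}-m_j)+\theta^2.$$
Since $e^{-2\theta^2}\ge1-2\theta^2$, it follows that $m_{j-1}-m_j\le\frac32\theta$. As $\sum_{j\ge1}2^{-j/3}<3.85$, we obtain
$$m_j\ge0.75-0.15\cdot3.85>1/6\qquad\text{for all }j.$$

Now apply (2) to $x$, with $y=\sigma(\ell_j)$ and $\tau=-\ell_j/6$. The bracket is at most $\frac{35}{36}\ell_j^2$, and the exponential factor tends to 1 as $j\to\infty$. Thus $d(\sigma(\ell_j),\Phi_{-\ell_j/6}x)<\ell_j$ for all large $j$. Consequently $d(p,\Phi_{-\ell_j/6}x)<d(p,x)$, and Lemma 3 applies. ∎

The same curvature hypothesis controls the size of a random sample. We state the case $\kappa=0$.

**Corollary 6.** *Let $X$ be $\mathrm{RCD}(0,N)$, and let $\mathcal S$ have reach at least $R$ and diameter at most $D$. Put $\delta=R/(8\cdot10^5N)$ and $q=(\delta/(D+\delta))^N$. Let $P$ consist of at least $q^{-1}\log\frac1{q\beta}$ points drawn independently from the normalized restriction of $\mathfrak m$ to $\mathcal S^{\boxplus\delta}$. Then, with probability at least $1-\beta$, the set $P^{\boxplus R/2}$ deformation-retracts onto $\mathcal S$.*

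*Proof.* By the Bishop–Gromov inequality, each ball of radius $\delta$ centred on $\mathcal S$ has probability at least $q$. A maximal disjoint family of such balls therefore has at most $1/q$ members. With probability at least $1-\beta$, each member contains a sample point. In that case Theorem 5 applies with $\varepsilon=3\delta$. ∎

## 5 Results for subsets of Riemannian manifolds

### 5.1 Setting

Let $X$ be a complete smooth Riemannian $n$-manifold, and let $1\le k\le n-1$. We write $\mathrm{Ric}_k\ge-k\kappa^2$ if
$$\sum_{i=1}^k\sec(v,e_i)\ge-k\kappa^2$$
for all orthonormal $v,e_1,\dots,e_k$. This implies $\mathrm{Ric}\ge-(n-1)\kappa^2$. The case $k=n-1$ is covered by Theorem 5.

### 5.2 Bounds on the sampling parameters

**Proposition 7.** *Suppose that $k\le n-2$ and $\mathrm{Ric}_k\ge-k\kappa^2$. Then the conclusion of Theorem 5 holds whenever $0<r<R$ and $25k(\varepsilon+\delta)\le\min\{r,R-r,1/\kappa\}$.*

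The proof is in Appendix B.1.

### 5.3 Tightness of the bounds on the sampling parameters

**Theorem 8.** *Let $k\ge50$, $n\ge k+1$, $\kappa\ge0$ and $R>0$. Suppose that*
$$\varepsilon+\delta\ge\frac{40}{k}\min\{R,1/\kappa\}.$$
*Then there are a complete smooth $n$-manifold with $\mathrm{Ric}_k\ge-k\kappa^2$, a compact set $\mathcal S$ of reach at least $R$, and a compact sample $P$ satisfying Universal Assumption 2, such that for every $r\ge0$ the Betti numbers of $P^{\boxplus r}$ differ from those of $\mathcal S$.*

Taking $n=N$ and $k=N-1$ shows that Theorem 5 is tight up to an absolute factor.

The example starts from a flat plane in which a small disc is replaced by a thin tube. Normal geodesics converge towards the centre and then continue along the tube, so the reach stays large. The ball around a slightly raised sample point closes around the tube too early and encloses a spurious hole. The neck of the tube is very negatively curved, and a warped sphere factor compensates for this once the neck has width of order $1/k$. The details are in Appendix B.2.

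**Remark 9.** Two natural weakenings of the hypothesis admit no positive threshold. Letting $n\to\infty$ with $\kappa=0$ shows that a dimension bound is necessary. Letting $\kappa\to\infty$ with $n$ fixed, and multiplying $X$, $\mathcal S$ and $P$ by a small round 2-sphere, shows that positive scalar curvature is not enough.

## 6 Future work

We mention two questions. First, does $N$ times the optimal threshold converge as $N\to\infty$, and to what limit? Second, our counterexamples have boundary. It is open whether closed submanifolds sampled without noise allow a threshold of larger order.

# Appendix: The technical statements and proofs

## A Subsets of RCD spaces

In this appendix $0<\lambda\le1/\kappa$, and $C$ denotes constants that depend only on $N$.

### A.1 Definitions and tools

We use five known results.

**(T1) Gradients** [6]. The measure $\mathfrak m$ is doubling at scales up to $1/\kappa$, with a constant depending only on $N$. For Lipschitz $f$, the modulus $|\nabla f|$ equals almost everywhere the slope
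$$\operatorname{lip}f(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)}.$$
In particular, $|\nabla u|=1$ almost everywhere on $U$.

**(T2) Localization** [4, Section 3], applied to $u$. There is a disintegration
$$\mathfrak m|_U=\int(\gamma_\alpha)_*\big(w_\alpha(t)\,dt\big)\,d\mathfrak q(\alpha)$$
over the normal geodesics $\gamma_\alpha$. For almost every $\alpha$, the function $f=w_\alpha^{1/(N-1)}$ is positive and continuous on $(0,R)$, and satisfies $f''\le\kappa^2f$ in the sense of distributions.

**(T3) Bochner's inequality** [13, Section 3.3]. Functions in the domain $D(\Delta)$ of the Laplacian belong to $H^{2,2}$, and their Hessians are local. If $f\in D(\Delta)$ is bounded and Lipschitz, and $\psi\ge0$ is Lipschitz with compact support, then
$$\int\psi|\mathrm{Hess}f|^2\le\int\Big(-\tfrac12\langle\nabla\psi,\nabla|\nabla f|^2\rangle+\Delta f\,\big(\langle\nabla\psi,\nabla f\rangle+\psi\Delta f\big)+(N-1)\kappa^2\psi|\nabla f|^2\Big).$$
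This is proved in [13] for test functions, and extends to such $f$ by heat flow regularization. There are also Lipschitz cut-off functions with bounded Laplacian [19, Lemma 3.1].

**(T4) Geodesics** [3, Theorem 1.1]. Let $\mu_0,\mu_1$ be probability measures supported in a set of diameter $D$, with $\mu_0\le c\,\mathfrak m$. There is a unique optimal plan of geodesics from $\mu_0$ to $\mu_1$, and it is given by a map. Its marginals satisfy $\mu_s\le(1-s)^{-N}e^{(N-1)\kappa Ds}c\,\mathfrak m$ for $s<1$.

**(T5) Differentiation along geodesics** [14, Theorems 1.1 and 1.2]. Let $\pi$ be an optimal plan of geodesics $\sigma:[0,1]\to X$ with bounded support and with marginals $\mu_s\le c\,\mathfrak m$. Let $v_s$ be its velocity field, given by gradients of Kantorovich potentials, so that $|v_s|(\sigma(s))$ is the length of $\sigma$. For $f\in W^{1,2}$, the map $s\mapsto f(\sigma(s))$ is $C^1$ with values in $L^2(\pi)$, with derivative $\langle\nabla f,v_s\rangle(\sigma(s))$. For $f\in H^{2,2}$ it is $C^2$, with second derivative $\mathrm{Hess}f(v_s,v_s)(\sigma(s))$.

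We record three consequences.

*The segment inequality.* By (T4) with $\mu_1=\delta_y$, for every $y$ and almost every $x$ there is a unique shortest path $\sigma_{xy}:[0,1]\to X$. For a Borel function $g\ge0$ put $\bar g(x,y)=\int_0^1g(\sigma_{xy}(s))\,ds$. Applying (T4) to each half of the path gives, for a bounded Borel set $\Omega$ of diameter at most $1/\kappa$,
$$\iint_{\{\sigma_{xy}\subseteq\Omega\}}\bar g\;d\mathfrak m\,d\mathfrak m\le C\,\mathfrak m(\Omega)\int_\Omega g\,d\mathfrak m.\tag{3}$$

*Distortion of the measure.* By (T2) and Riccati comparison,
$$(\log w_\alpha)''\le N\kappa^2,\qquad|(\log w_\alpha)'|\le2N/\lambda\quad\text{on }[\lambda,R-\lambda].\tag{4}$$
So the flow preserves null sets. Within $U_\lambda$, the map $\Phi_\tau$ changes measures by a factor of at most $e^{2N|\tau|/\lambda}$.

*Derivatives along the flow.* For Lipschitz $f$ and almost every $x\in U$,
$$\frac{d}{dt}\Big|_{t=0}f(\Phi_tx)=\langle\nabla f,\nabla u\rangle(x).\tag{5}$$
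To see this, let $q(t)=(f(\Phi_tx)-f(x))/t$. By (T1), for almost every $x$ and all rational $c$,
$$\limsup_{t\to0}\,(1+c\,q(t))\le|\nabla(u+cf)|(x)=1+c\langle\nabla f,\nabla u\rangle(x)+O(c^2).$$
Now let $c\to0$ from both sides.

### A.2 The Hessian along normal geodesics

By (T2), (5), and integration by parts along each $\gamma_\alpha$, we have $\Delta u=(\log w_\alpha)'$ on $U$. This function is locally bounded by (4). After multiplication by a cut-off function, $u$ therefore lies in $D(\Delta)$. So $H=|\mathrm{Hess}\,u|$ is well defined and belongs to $L^2_{\rm loc}(U)$. We fix a Borel representative.

**Lemma 10.** *For almost every $x\in U$, and every interval $I$ of length at most $\lambda$ with $\Phi_Ix\subseteq U_\lambda$,*
$$\int_IH(\Phi_tx)^2\,dt\le\frac{5N}{\lambda},\qquad\text{and hence}\qquad\int_IH(\Phi_tx)\,dt\le\sqrt{5N|I|/\lambda}.$$

*Proof.* Let $\psi\ge0$ be Lipschitz with compact support in $U$. In (T3) the first term vanishes, because $|\nabla u|=1$. By (T2) and (5), the second term equals
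$$\iint(\log w_\alpha)'\,(\psi w_\alpha)'\,dt\,d\mathfrak q.$$
Integrating by parts gives $\int\psi H^2\,d\mathfrak m\le\int\psi\,d\vartheta$, where
$$\vartheta=\int(\gamma_\alpha)_*\Big(w_\alpha\cdot\big(N\kappa^2\,dt-(\log w_\alpha)''\big)\Big)\,d\mathfrak q(\alpha).$$
By (4), $\vartheta$ is a non-negative Radon measure on $U$. Hence $H^2\mathfrak m\le\vartheta$ as measures.

We evaluate this inequality on the sets $\{\gamma_\alpha(t):\alpha\in A,\ t\in J\}$, where $A$ is measurable and $J$ is an interval with rational endpoints. It follows that, for almost every $\alpha$,
$$H(\gamma_\alpha(t))^2\,dt\le N\kappa^2\,dt-(\log w_\alpha)''$$
as measures on $(0,R)$. By (4), the right-hand side gives mass at most $N/\lambda+4N/\lambda$ to an open subinterval of $[\lambda,R-\lambda]$ of length at most $\lambda$. The second estimate follows by Cauchy–Schwarz. ∎

**Lemma 11.** *For almost every pair $(x,y)$, the inequality*
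$$\Big|\frac{d}{dt}\,d(\Phi_tx,\Phi_ty)\Big|\le d(\Phi_tx,\Phi_ty)\;\bar H(\Phi_tx,\Phi_ty)$$
*holds for almost every $t$ at which the two points lie in $U_\lambda$ at distance less than $\lambda$.*

*Proof.* Fix $y\in U_\lambda$, and write $d=d(x,y)$. Consider the shortest paths to $y$ from the points $x\in U_\lambda$ with $d<\lambda$. They lie in a compact subset of $U$.

By (T4), their restrictions to $[0,b]$ satisfy the hypotheses of (T5) for each $b<1$. Their initial velocity is $-d\,\nabla d(\cdot,y)$. We apply Taylor's formula to $u\circ\sigma_{xy}$, let $b\to1$, and use (5). For almost every $x$ this gives
$$\Big|\frac{\partial}{\partial t}\Big|_{t=0}d(\Phi_tx,y)-\frac{u(x)-u(y)}{d}\Big|\le d\int_0^1(1-s)\,H(\sigma_{xy}(s))\,ds.$$
For almost every pair, the same estimate holds with $x$ and $y$ exchanged. Adding the two, we see that $F(s,t)=d(\Phi_sx,\Phi_ty)$ satisfies
$$|\partial_sF+\partial_tF|(0,0)\le d\,\bar H(x,y).$$

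The function $F$ is Lipschitz, and the flow preserves null sets. By the theorems of Rademacher and Fubini, $F$ is therefore differentiable at $(0,0)$ for almost every pair. By Fubini's theorem once more, for almost every $(x,y)$ the pair $(\Phi_tx,\Phi_ty)$ has both properties for almost every $t$. ∎

### A.3 The normal flow is Lipschitz

We first prove a bound with crude constants. They will not enter the final estimate.

**Lemma 12.** *The map $(\tau,x)\mapsto\Phi_\tau x$ is locally Lipschitz on the set $\{x\in U,\ 0<u(x)+\tau<R\}$.*

*Proof.* Put $\rho_i=2^{-i}\lambda/100$ and $T=\theta\lambda$, where $\theta=\theta(N)\le1/200$ is chosen below. By doubling, we can fix $\zeta=\zeta(N)>0$ such that
$$\zeta\,\mathfrak m(B(x,2\rho))\le\tfrac14\,\mathfrak m(B(x,\rho))\qquad\text{for all }x\text{ and all }\rho\le\rho_0.$$
Fix $x_0\in U_{2\lambda}$, and write $B_i=B(x_0,\rho_i)$ and $V=B(x_0,\lambda/2)$. For $x,y\in V$ define
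$$D_i(x,y;t)=\min\{d(\Phi_tx,\Phi_ty),\,8\rho_i\},$$
$$E_i(y)=\{x\in V:\ |D_i(x,y;t)-D_i(x,y;0)|>\rho_i\text{ for some }|t|\le T\}.$$

We construct points $y_i\in B_i$ such that
$$\mathfrak m(E_i(y_i))\le\zeta\,\mathfrak m(B_i)\qquad\text{and}\qquad y_{i+1}\notin E_i(y_i).\tag{6}$$
Since $2T\le\rho_0$, the set $E_0(x_0)$ is empty, and we take $y_0=x_0$.

Suppose that $y_i$ has been found. The set $G=B_{i+1}\setminus E_i(y_i)$ has measure at least $\mathfrak m(B_i)/C$. Its points satisfy
$$d(\Phi_ty,\Phi_ty_i)\le\tfrac52\rho_i\qquad(y\in G,\ |t|\le T).\tag{7}$$

Put $\Omega_t=B(\Phi_ty_i,\frac{13}2\rho_i)$. Let $A\subseteq V$ be the set of points $x$ with $\Phi_tx\in\Omega_t$ for some $|t|\le T$. Each point of $A$ lies in $E_i(y_i)$ or in $B(y_i,\frac{15}2\rho_i)$. Hence $\mathfrak m(A)\le C\,\mathfrak m(B_i)$. Since $\Omega_t\subseteq\Phi_tA$, the distortion bound and Lemma 10 give
$$\mathfrak m(\Omega_t)\le C\,\mathfrak m(B_i),\qquad\int_{-T}^T\int_{\Omega_t}H\,d\mathfrak m\,dt\le C\sqrt\theta\;\mathfrak m(B_i).$$

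Let $y\in G$. The function $D_{i+1}(x,y;\cdot)$ varies only while $d(\Phi_tx,\Phi_ty)\le4\rho_i$. At such times, by (7), the shortest path between the two points lies in $\Omega_t$. Lemma 11, the distortion bound, and (3) therefore yield
$$\int_G\int_V\int_{-T}^T|\partial_tD_{i+1}(x,y;t)|\,dt\,d\mathfrak m(x)\,d\mathfrak m(y)\le C\rho_i\sqrt\theta\;\mathfrak m(B_i)^2.$$
By Markov's inequality, some $y_{i+1}\in G$ satisfies $\mathfrak m(E_{i+1}(y_{i+1}))\le C\sqrt\theta\,\mathfrak m(B_{i+1})$. The constant does not depend on $i$. We choose $\theta$ so that $C\sqrt\theta\le\zeta$, which proves (6).

The points $y_i$ converge to $x_0$, and the flow is continuous. Summing (7) gives $d(\Phi_ty_i,\Phi_tx_0)\le5\rho_i$. Consequently
$$d(\Phi_tx,\Phi_tx_0)\le9\rho_i\qquad\text{for }x\in B(x_0,2\rho_i)\setminus E_i(y_i)\text{ and }|t|\le T.$$

Now let $x_0'\in U_{2\lambda}$ satisfy $\rho_{i+1}<d(x_0,x_0')\le\rho_i$, and run the same construction for $x_0'$. By the choice of $\zeta$, the two exceptional sets cover at most half of $B_i$. A point of $B_i$ outside both of them shows that
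$$d(\Phi_tx_0,\Phi_tx_0')\le18\rho_i\le36\,d(x_0,x_0')\qquad(|t|\le T).$$
Since $\lambda$ can be taken arbitrarily small, the lemma follows by composing finitely many short steps of the flow. ∎

**Lemma 13.** *Let $|\tau|\le\lambda$ and $\omega=\sqrt{5N|\tau|/\lambda}$. For almost every $y$ such that $y$ and $\Phi_\tau y$ lie in $U_\lambda$,*
$$\limsup_{x\to y}\frac{d(\Phi_\tau x,\Phi_\tau y)}{d(x,y)}\le e^{\omega}.$$

*Proof.* Let $I$ be the interval between $0$ and $\tau$. Let $MH$ be the maximal function of $H$ over radii at most $\lambda/2$. It is locally square integrable on $U_\lambda$. By Fubini's theorem, almost every $y$ has the following properties:

- Lemma 10 holds at $y$;
- $\Phi_ty$ is a Lebesgue point of $H$ for almost every $t\in I$;
- the function $t\mapsto MH(\Phi_ty)$ is integrable on $I$.

Fix such a $y$. By Lemma 12, there is $L\ge1$ such that the maps $\Phi_t$, $t\in I$, are $L$-bi-Lipschitz near $y$.

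For small $\rho$ put $B=B(y,\rho)$ and $\Omega_t=B(\Phi_ty,2L\rho)$. Shortest paths between points of $\Phi_tB$ lie in $\Omega_t$. Moreover $\Omega_t\subseteq\Phi_tB(y,2L^2\rho)$, so $\mathfrak m(\Omega_t)\le C'\mathfrak m(B)$ with $C'$ independent of $\rho$ and $t$. We apply (3) to $g=|H-H(\Phi_ty)|$ and obtain
$$\frac1{\mathfrak m(B)^2}\int_B\int_B\int_I\big|\bar H(\Phi_tx',\Phi_ty')-H(\Phi_ty)\big|\,dt\,d\mathfrak m\,d\mathfrak m\le C''\int_I\frac1{\mathfrak m(\Omega_t)}\int_{\Omega_t}|H-H(\Phi_ty)|\,d\mathfrak m\,dt,$$
where $C''$ is independent of $\rho$. By dominated convergence, the right-hand side tends to $0$ as $\rho\to0$.

Fix $\eta\in(0,1/4)$. By Lemmas 10 and 11, the inequality
$$d(\Phi_\tau x',\Phi_\tau y')\le e^{\omega+\eta}\,d(x',y')$$
holds for all pairs in $B\times B$ outside a set whose relative measure tends to $0$.

Given $x$ close to $y$, take $\rho=2d(x,y)$. By doubling, the relative measure of $B(x,\eta\rho)\times B(y,\eta\rho)$ in $B\times B$ is bounded below independently of $x$. So this set contains a pair that satisfies the inequality. Hence
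$$d(\Phi_\tau x,\Phi_\tau y)\le\big(e^{\omega+\eta}(1+4\eta)+4L\eta\big)\,d(x,y).$$
Letting first $x\to y$ and then $\eta\to0$ proves the lemma. ∎

### A.4 Proof of the Pythagorean inequality

*Proof of Theorem 4.* Put $f_t(z)=d(y,\Phi_tz)$. By Lemma 12, this function is Lipschitz in $(t,z)$ on the compact region that we use. By Lemma 13 and (T1),
$$|\nabla f_t|\le e^{\sqrt{5N|t|/\lambda}}\quad\text{almost everywhere.}$$
Since $f_{t+t'}=f_t\circ\Phi_{t'}$, formula (5) gives $\partial_tf_t=\langle\nabla f_t,\nabla u\rangle$ almost everywhere, for each $t$.

For small $\eta>0$, let $\mu_0$ and $\mu_1$ be the normalized restrictions of $\mathfrak m$ to $B(y,\eta)$ and $B(x,\eta)$. Let $\mu_s$ be the Wasserstein geodesic between them, with velocity field $v_s$. By (T4), applied from both ends, its densities are bounded.

The function $G(s,t)=\int f_t\,d\mu_s$ is Lipschitz. By (T5) and the formula above,
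$$\partial_sG=\int\langle\nabla f_t,v_s\rangle\,d\mu_s,\qquad\partial_tG=\int\langle\nabla f_t,\nabla u\rangle\,d\mu_s.$$
For almost every small $c$, the function $G$ is differentiable at almost every point of the line $t=c+\tau s$. Integrating along such a line and using Cauchy–Schwarz, we get
$$G(1,c+\tau)-G(0,c)\le e^{\sqrt{5N(|\tau|+|c|)/\lambda}}\Big(\int_0^1\!\!\int|v_s+\tau\nabla u|^2\,d\mu_s\,ds\Big)^{1/2}.$$
By (T5) and $|\nabla u|=1$, the double integral equals
$$W_2(\mu_0,\mu_1)^2+2\tau\int u\,d(\mu_1-\mu_0)+\tau^2.$$
Letting $c\to0$ and $\eta\to0$ gives (2). ∎

## B Subsets of Riemannian manifolds

### B.1 Bounds on the sampling parameters

*Proof of Proposition 7.* Put $\Lambda=\min\{r,R-r,1/\kappa\}$ and $\lambda=\Lambda/2$. Let $z\in U_\lambda$ lie on the normal geodesic $\gamma$. The functions
$$f_+=d(\gamma(0),\cdot),\qquad f_-=R-d(\gamma(R),\cdot)$$
are smooth near $z$. They satisfy $f_-\le u\le f_+$, with equality at $z$. Their Hessians $A_-\le A_+$ at $z$ vanish in the direction $\gamma'$.

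Let $W$ be a $k$-dimensional subspace of $(\gamma')^\perp$. The second variation formula, applied to multiples of a parallel orthonormal frame of $W$, gives
$$\operatorname{tr}_WA_+\le k\Big(\frac1\lambda+\kappa\Big)\le\frac{2k}\lambda,\qquad\operatorname{tr}_WA_-\ge-\frac{2k}\lambda.$$
Hence $|\operatorname{tr}_WA_\pm|\le2k/\lambda$ for every such $W$.

Since $n-1\ge k+1$, the difference of any two eigenvalues of $A_\pm$ on $(\gamma')^\perp$ is a difference of two such traces. It is therefore at most $4k/\lambda$. An average of $k$ eigenvalues has modulus at most $2/\lambda$. Thus
$$\|A_\pm\|\le M:=6k/\lambda.$$
It follows that, along any unit-speed geodesic $\sigma$ in $U_\lambda$, the function $\varphi=u\circ\sigma$ is $C^{1,1}$ with $|\varphi''|\le M$.

Now let $x,p,\sigma$ be as in (1), and put $\ell=1/M=\Lambda/(12k)$. The segment $\sigma([0,\ell])$ lies in $U_\lambda$. By (1),
$$\varphi'(0)\le-1+\frac h\ell+\frac{M\ell}2\le-\frac12+\frac{12}{25}<0.$$
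So $\sigma$ makes an acute angle with $-\nabla u$ at $x$. By the first variation formula, $d(p,\Phi_{-t}x)<d(p,x)$ for small $t>0$, and Lemma 3 applies. ∎

### B.2 Tightness of the bounds on the sampling parameters

We prove Theorem 8. By scaling we may assume that $R=1$. Put
$$j=k-2,\qquad m=n-3\ge j,\qquad A=\frac{5\min\{1,1/\kappa\}}{k-3}.$$
Since $k\ge50$, we have $7A\le3/4$ and $7A\le\varepsilon+\delta$. A sample that is admissible for smaller parameters is admissible for larger ones. So we may assume that $h=\varepsilon+\delta=7A$.

**The ambient manifold.** We use a doubly warped product of the kind familiar from [22]. Let $X=X_0\times\mathbb R$, where $X_0=\mathbb S^1\times\mathbb R^{m+1}$ carries the metric
$$dt^2+a(t)^2\,d\phi^2+b(t)^2\,g_{\mathbb S^m},\qquad t\ge0,\quad\phi\in\mathbb R/2\pi\mathbb Z.$$

On $[0,2]$ let $b=\sinh(\kappa t)/\kappa$, or $b=t$ if $\kappa=0$. On the same interval let $a$ be smooth and concave, constant near $0$, and equal to $A+2-t$ on $[\frac14,2]$.

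Let $\chi$ be a smooth function with values in $[0,1]$ that vanishes for $t\le2$ and equals $1$ for $t\ge2+\eta$. For $t\ge2$ we continue $a$ and $b$ by solving
$$a'=-g,\qquad g'=-j\chi\,\frac{gb'}{b},\qquad b''=\kappa^2b-\chi\,\frac{gb'}{a},\qquad g(2)=1.$$

We check that $a$ stays positive. As long as it does, we have $0<g\le1$. The ratio $c=b'/a$ is positive and non-decreasing, because
$$c'=\frac{\kappa^2b+(1-\chi)\,gc}{a}.$$
The quantity $b'^2-\kappa^2b^2$ is non-increasing, so $b'^2\le1+\kappa^2b^2$. Consider
$$E=\frac{ca^2}{2}-\frac{gb}{j-1}.$$
For $t\ge2+\eta$ we have $E'=c'a^2/2\ge0$. Moreover $E(2)>0$, since $b(2)/b'(2)\le2\min\{1,1/\kappa\}$. For small $\eta$ it follows that $E(2+\eta)>0$. Then $ab'/2\ge E(2+\eta)$ for all later $t$, so $a$ is bounded below on bounded intervals.

Thus the solution exists for all $t$, and $X$ is smooth and complete.

**Its curvature.** The curvature operator is diagonal in the natural frame. Its eigenvalue is $0$ on the planes that contain the $\mathbb R$ direction. Writing $\xi$ for a direction tangent to $\mathbb S^m$, the other eigenvalues are
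$$K_{t\phi}=-\frac{a''}a,\qquad K_{t\xi}=-\frac{b''}b,\qquad K_{\phi\xi}=-\frac{a'b'}{ab},\qquad K_{\xi\xi'}=\frac{1-b'^2}{b^2}.$$
For $t\le2$ they are all at least $-\kappa^2$. For $t\ge2$ put $\nu=\chi gb'/(ab)\ge0$. Then
$$K_{t\phi}=-j\nu,\qquad K_{t\xi}=\nu-\kappa^2,\qquad K_{\phi\xi}\ge\nu,\qquad K_{\xi\xi'}\ge-\kappa^2.$$

For a 2-vector $\omega$, let $\omega_{\rm mix}$ be its component in the $t\xi$ and $\phi\xi$ planes, and put $Q(\omega)=|\omega_{\rm mix}|^2-j\,\omega_{t\phi}^2$. It suffices to show that $\sum_{i=1}^kQ(v\wedge e_i)\ge0$ for orthonormal $v,e_1,\dots,e_k$.

This sum is the trace of $e\mapsto Q(v\wedge e)$ on $W=\operatorname{span}(v,e_1,\dots,e_k)$. Let $v_0$ be the component of $v$ in the $t\phi$ plane. The negative terms of the trace have total size at most $j|v_0|^2$. The space $W$ meets the tangent space of $\mathbb S^m$ in dimension at least $k+1-3=j$. Each unit vector in this intersection contributes $|v_0|^2$ to the positive terms. So the trace is non-negative, and $\mathrm{Ric}_k\ge-k\kappa^2$.

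**The set and the sample.** For $A\le s\le7/4$ let
$$D(s)=\{t\le A+2-s\}\subseteq X_0.$$
This is the product of a circle and a ball, and $a=s$ on its boundary. Let $O(s)$ be the sphere $\{t=A+2-s,\ \phi=0\}$.

Put $G=\lfloor1/A\rfloor\ge2$ and $s_i=iA$ for $1\le i\le G$. Define
$$\mathcal S_i=D(s_i+\delta)\times\{2i\},\qquad P_i=\big(D(s_i+h)\cup O(s_i)\big)\times\{2i\},$$
and let $\mathcal S=\bigcup_i\mathcal S_i$ and $P=\bigcup_iP_i$. Then $\mathcal S\subseteq P^{\boxplus\varepsilon}$ and $P\subseteq\mathcal S^{\boxplus\delta}$.

In $X_0$, the $t$-lines realize the distance to $D(s)$ for all time. Hence each $\mathcal S_i$ has infinite reach. Since the pieces are at least $2$ apart, $\mathcal S$ has reach at least $1$. Its Betti numbers satisfy $\beta_0(\mathcal S)=\beta_1(\mathcal S)=G$.

**No radius works.** We distinguish three cases.

*Case $r<h/2$.* The thickenings of the $2G$ pieces of $P$ are disjoint, so $\beta_0(P^{\boxplus r})\ge2G$.

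*Case $r\ge1$.* Each $P_i^{\boxplus r}$ is connected, and consecutive ones meet. So $\beta_0(P^{\boxplus r})=1$.

*Case $h/2\le r<1$.* The sets $P_i^{\boxplus r}$ are disjoint. Each contains a copy of the circle $\{t=0\}$, which generates $H_1(X)\cong\mathbb Z$. So each has $\beta_1\ge1$. We show that one of them has $\beta_1\ge2$.

Since $h/2=3.5A$, there is an index $i$ with $2.25A\le r-s_i<3.25A$. Write $s=s_i$. Let $\Pi$ be the projection of $X$ to the half-cylinder $\Sigma$ with coordinates $(t,\phi)$ and metric $dt^2+a^2d\phi^2$. The map $\Pi$ is 1-Lipschitz.

The set $P_i^{\boxplus r}$ contains a loop that projects to the circle $\{t=2\}$. Indeed, starting from $O(s)$, every point of such a loop is reached by a path of length at most $(s-A)+\pi A<r$.

Next, consider the point $z\in\Sigma$ with $t=A+2-h/2$ and $\phi=\pi$. It lies strictly between the circles $\{t=0\}$ and $\{t=2\}$. Its distance to the image of $D(s+h)$ is $s+h/2>r$. The map $(t,\phi)\mapsto a(t)e^{\mathrm i\phi}$ from $\Sigma$ to $\mathbb C$ is 1-Lipschitz, because $|a'|\le1$. It sends $z$ to $-h/2$ and the image of $O(s)$ to $s$. So the distance from $z$ to the image of $O(s)$ is also at least $s+h/2>r$.

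Therefore $\Pi$ maps $P_i^{\boxplus r}$ into $\Sigma\setminus\{z\}$. The circles $\{t=0\}$ and $\{t=2\}$ are linearly independent in $H_1(\Sigma\setminus\{z\})$, and both lift to loops in $P_i^{\boxplus r}$. Hence $\beta_1(P_i^{\boxplus r})\ge2$, and so
$$\beta_1(P^{\boxplus r})\ge G+1>\beta_1(\mathcal S).$$
This completes the proof of Theorem 8. ∎
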